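\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\setlist[enumerate]{label=(\roman*),itemsep=-.3ex}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\ii}{\mathrm i}
\allowdisplaybreaks

\begin{document}

\title{On propensity score matching without discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}
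\maketitle

\begin{abstract}
The limit theorems of \citet{AI16} and \citet{HH24} for propensity score matching concern a modified estimator, in which the maximum likelihood estimate is first rounded to a grid. We prove asymptotic normality of the unmodified estimator. After centering at the bias, the result holds for every number of matches $M=o(N)$, fixed or diverging. The bias is negligible if $M=o(N^{1/2})$. It remains negligible up to $M=o(N^{(\alpha+2)/(2\alpha+2)})$ if the outcome regressions are Lipschitz and the score has a regular density that behaves like the $(\alpha-1)$-th power of the distance to the ends of its support. Both ranges are sharp. The proof conditions on the value of the first-step estimate by means of a Kac--Rice formula and a local limit theorem.
\end{abstract}

\section{Introduction}

Let $W\in\{0,1\}$ be a treatment indicator, $X\in\R^k$ a vector of pre-treatment covariates, and $Y(0),Y(1)$ the potential outcomes. From $N$ independent copies of $Z:=(X,W,Y)$, where $Y:=Y(W)$, we wish to estimate the average treatment effect
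\[
\tau:=\E[Y(1)-Y(0)].
\]
Propensity score matching does so in two steps. It first fits a model $p(x;\theta)$ for the propensity score $p(x):=\P(W=1\mid X=x)$ \citep{RR83} by maximum likelihood. It then imputes each missing outcome by averaging over the $M$ units of the other arm whose fitted scores are closest. We write $\hat\theta_N$ for the maximum likelihood estimator (MLE) and $\hat\tau_N(\hat\theta_N)$ for the resulting estimator of $\tau$.

The standard theory does not cover this estimator. \citet{AI16} treat fixed $M$, and \citet{HH24} treat $M\to\infty$ with $M=O(N^v)$ for some $v<1/2$. Both round $\hat\theta_N$ to a grid of mesh $d/\sqrt N$, and they obtain a normal law by letting first $N\to\infty$ and then $d\downarrow0$. Rounding moves the scores by order $N^{-1/2}$, whereas a unit and its matches are typically only $M/N$ apart. It can therefore change nearly all the matches, however small $d$ is.

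This paper removes the rounding and finds how large $M$ can be. Section~\ref{sec:theory} gives the precise form of the following statement.

\begin{theorem}[Main theorem, informal]
Let $\hat\theta_N$ be the exact MLE and let $1\le M=o(N)$.
\begin{enumerate}
\item Centered at its bias, $\hat\tau_N(\hat\theta_N)$ is root-$N$ asymptotically normal, with the variance that had been found for the rounded estimator (Theorem~\ref{thm:main}).
\item The bias can be ignored if $M=o(N^{1/2})$. If the score has a regular density with boundary exponent $\alpha\ge1$, it can be ignored if $M=o(N^{(\alpha+2)/(2\alpha+2)})$. Neither range can be enlarged (Theorem~\ref{thm:bias}).
\item The variance can be estimated consistently for all $M=o(N)$ (Theorem~\ref{thm:var}).
\end{enumerate}
\end{theorem}

\subsection{Related literature}

The closest works are \citet{AI16} and \citet{HH24}. The variance formulas below are theirs. So is the device of studying $\hat\tau_N(\theta)$ under the law for which $\theta$ is the true parameter, which they combine with the discretization theorem of \citet{AW12}. For matching on the covariates, where no first step is needed, see \citet{AI06}, \citet{LDH23} and \citet{CH24}.

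The gap left by rounding is known. \citet{KPV23} point out that it changes the estimator, and they analyze caliper matching with sample splitting instead. \citet{GHL26} extend the theory to quantile effects, again for the rounded MLE, and allow $M=o(N^{1/2})$. \citet{Z26} study a bias-corrected, survey-weighted estimator that matches on two scores. Their argument passes through a discretized first step and a comparison with the fitted one. We know of no earlier limit theorem for $\hat\tau_N(\hat\theta_N)$ itself, even for $M=1$.

Boundary effects in the bias of matching on covariates are studied by \citet{HM24} and \citet{VTY25}. Here the score is a projection of the covariates, so its density often vanishes at the ends of its support. The rate at which it vanishes then determines the admissible $M$.

Our proof borrows three ideas. Kac--Rice formulas for the law of an M-estimator appear in \citet{S90} and \citet{AFR00}. Conditioning on a sum by applying a local limit theorem to a reserved part of the sample is classical; see \citet{Ho81} and \citet{DF88}. The average over directions that excludes near-ties is the one in Kaufman's proof of the projection theorem \citep{K68}. A matching estimator depends on the whole sample, so we reserve units according to their scores. Such units affect the matches only locally.

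\subsection{Notation and setup}

We follow the notation of \citet{HH24}. The model is $p(x;\theta):=F(x'\theta)$, $\theta\in\Theta\subset\R^k$, with a known link $F$ whose derivative is $f$, and $p(x)=p(x;\theta^*)$. Under $\P_\theta$, the vector $(X,Y(0),Y(1))$ has its true law and, given this vector, $W$ is Bernoulli with mean $p(X;\theta)$. Thus $\P=\P_{\theta^*}$, and $\tau$ does not depend on $\theta$. Put
\[
\pi(w,p):=wp+(1-w)(1-p),\qquad
\bar\mu_\theta(w,p):=\E_\theta[Y\mid W=w,\,p(X;\theta)=p]=\E[Y(w)\mid p(X;\theta)=p].
\]
With $p=p(X;\theta)$, define
\begin{gather*}
\varepsilon_\theta:=Y-\bar\mu_\theta(W,p),\qquad
\psi_\theta(Z):=\frac{(2W-1)f(X'\theta)}{\pi(W,p)}X,\\
\varphi_\theta(Z):=\bar\mu_\theta(1,p)-\bar\mu_\theta(0,p)-\tau+\frac{(2W-1)\varepsilon_\theta}{\pi(W,p)}.
\end{gather*}
Here $\psi_\theta$ is the likelihood score, and $\E_\theta[\psi_\theta\mid X]=0$. We drop the subscript when $\theta=\theta^*$, and we abbreviate $\pi:=\pi(W,p(X))$. When $\theta$ is understood, $p_i:=p(X_i;\theta)$, $\pi_i:=\pi(W_i,p_i)$ and $\varepsilon_i:=Y_i-\bar\mu_\theta(W_i,p_i)$.

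Primes denote transposes and dots denote derivatives. The $N(0,\Sigma)$ density is $\phi(\cdot\,;\Sigma)$. The letter $C$ stands for positive constants that do not depend on $N$, $M$ or $\theta$, and inequalities are asserted for all large $N$.

\section{Propensity score matching}

Let $\mathcal J_{M,\theta}(i)$ be the set of the $M$ units $j$ with $W_j\ne W_i$ for which $|p_j-p_i|$ is smallest. Ties are broken by index. If the other arm has fewer than $M$ units, all of them are used. Let $K_{M,\theta}(i):=\#\{j:i\in\mathcal J_{M,\theta}(j)\}$. The matching estimator at $\theta$ is
\[
\hat\tau_N(\theta):=\frac1N\sum_{i=1}^N(2W_i-1)\Big(Y_i-\frac1M\sum_{j\in\mathcal J_{M,\theta}(i)}Y_j\Big)
=\frac1N\sum_{i=1}^N(2W_i-1)\Big(1+\frac{K_{M,\theta}(i)}M\Big)Y_i .
\]
Its bias when $\theta$ is the true parameter is the nonrandom function
\[
b_N(\theta):=\E_\theta[\hat\tau_N(\theta)]-\tau .
\]
Finally, $\hat\theta_N$ is any measurable maximizer over $\Theta$ of $L(\theta):=\sum_i\log\pi(W_i,p(X_i;\theta))$.

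\section{Theory}\label{sec:theory}

\begin{assumption}\label{a1}
The $Z_i$ are independent draws from $\P$, the pair $(Y(0),Y(1))$ is independent of $W$ given $X$, and $\E[Y(0)^2+Y(1)^2]<\infty$.
\end{assumption}

\begin{assumption}\label{a2}
\begin{enumerate}
\item $\Theta$ is compact with $\theta^*$ in its interior, $X$ is bounded, and $\E[XX']$ is nonsingular.
\item $F:\R\to(0,1)$ is twice continuously differentiable and $f>0$.
\item One coordinate of $X$, say the first, has a nonzero coefficient in $\theta^*$ and a Lebesgue density given the other coordinates. The density of $p(X)$ is bounded.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{a3}
For $\theta$ in some closed ball $\cN\subset\Theta$ centered at $\theta^*$ and for $w=0,1$, the functions $\bar\mu_\theta(w,\cdot)$ have versions on $[0,1]$ with uniformly bounded total variation.
\end{assumption}

We shrink $\cN$ so that the first coordinate of $\theta$ does not vanish on it. The $\bar\mu_\theta$ are then uniformly bounded, because $\E[\bar\mu_\theta(w,p(X;\theta))]=\E[Y(w)]$. Also, all scores lie in $[1/C,1-1/C]$.

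The second derivative of $F$ is the only requirement that does not follow from the assumptions of \citet{HH24}. The logit and probit links satisfy it, and \citet{GHL26} impose it as well. The remaining conditions are weaker than those of \citet{HH24}. Bounded variation replaces Lipschitz continuity, and a finite variance replaces bounded conditional fourth moments. We need no interval support, no continuity of densities or of conditional variances, and no assumption that conditional expectations converge as $\theta\to\theta^*$.

Define $I:=\E[\psi\psi']$ and
\begin{align*}
\sigma^2&:=\E[\varphi^2]=\Var\big(\bar\mu(1,p(X))-\bar\mu(0,p(X))\big)+\E[\varepsilon^2/\pi^2],\\
c&:=\E[\varphi\psi]=\sum_{w=0,1}\E\Big[\frac{f(X'\theta^*)\Cov(X,Y(w)\mid p(X))}{\pi(w,p(X))}\Big],\\
V_\lambda&:=\sigma^2-c'I^{-1}c+\frac\lambda2\,\E[\varepsilon^2(\pi^{-2}-1)].
\end{align*}

\begin{theorem}\label{thm:main}
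Suppose that Assumptions \ref{a1}--\ref{a3} hold, that $M/N\to0$, and that $1/M\to\lambda\in[0,1]$. Then, under $\P$,
\[
\sqrt N\big(\hat\tau_N(\hat\theta_N)-\tau-b_N(\hat\theta_N)\big)\xrightarrow{d}N(0,V_\lambda).
\]
\end{theorem}

For fixed $M$, $V_{1/M}$ is the variance in \citet{AI16}. For $M\to\infty$, $V_0$ is the variance in \citet{HH24}. Their efficiency comparisons thus apply to the estimator that is computed in practice. For instance, if $\E[Y(w)\mid X]$ depends on $X$ only through $p(X)$ for $w=0,1$, then $c=0$ and $V_0$ is the efficiency bound of \citet{Hahn98}.

We now turn to the bias. The next assumption is used only where it is mentioned.

\begin{assumption}\label{a4}
There is an $\alpha\ge1$ such that the following hold uniformly in $\theta\in\cN$. The functions $\bar\mu_\theta(w,\cdot)$ are Lipschitz. The score $p(X;\theta)$ is supported on an interval, inside which its density $g_\theta$ is locally Lipschitz. At distance $x$ from the nearer endpoint, $x^{\alpha-1}/C\le g_\theta\le Cx^{\alpha-1}$. Moreover, $|\dot g_\theta|\le Cx^{\alpha-2}$ if $\alpha>1$, and $|\dot g_\theta|\le C$ if $\alpha=1$.
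\end{assumption}

\begin{theorem}\label{thm:bias}
Suppose that Assumptions \ref{a1}--\ref{a3} hold and that $M/N\to0$.
\begin{enumerate}
\item We have $\sup_{\theta\in\cN}|b_N(\theta)|\le CM/N$.
\item If Assumption \ref{a4} also holds, then $\sup_{\theta\in\cN}|b_N(\theta)|\le C(M/N)^{1+1/\alpha}$.
\item Both orders are attained. There is a distribution as in (i) with $\inf_{\cN}b_N\ge C^{-1}M/N$. For every $\alpha\ge1$ there is a distribution as in (ii) with $\inf_{\cN}b_N\ge C^{-1}(M/N)^{1+1/\alpha}$.
\end{enumerate}
\end{theorem}

Since $\hat\theta_N$ is consistent, the two theorems immediately give the following.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:main},
\begin{equation}\label{eq:clt}
\sqrt N\big(\hat\tau_N(\hat\theta_N)-\tau\big)\xrightarrow{d}N(0,V_\lambda)
\end{equation}
whenever $M=o(N^{1/2})$. Under Assumption \ref{a4}, \eqref{eq:clt} holds whenever $M=o(N^{(\alpha+2)/(2\alpha+2)})$. For the distributions in Theorem \ref{thm:bias}(iii), the respective condition on $M$ is also necessary.
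\end{corollary}

The exponent equals $3/4$ at $\alpha=1$ and $2/3$ at $\alpha=2$, and it decreases to $1/2$ as $\alpha\to\infty$. Hence Lipschitz regressions and a continuous score density do not by themselves allow any exponent above $1/2$.

To estimate the variance, cut $(0,1]$ into $\ell$ bins of equal length. Let $\hat p_i$, $\hat\pi_i$ and $\hat\psi_i$ be $p_i$, $\pi_i$ and $\psi_\theta(Z_i)$ at $\theta=\hat\theta_N$. Let $\hat m_{w,i}$ be the average of $\ind(W_j=w)Y_j/\hat\pi_j$ over all $j$ for which $\hat p_j$ lies in the bin of $\hat p_i$. Set
\begin{gather*}
\hat\varepsilon_i:=Y_i-\hat m_{W_i,i},\qquad
\hat\varphi_i:=\hat m_{1,i}-\hat m_{0,i}-\hat\tau_N(\hat\theta_N)+(2W_i-1)\hat\varepsilon_i/\hat\pi_i,\\
\hat V:=\min_{a\in\R^k}\frac1N\sum_{i=1}^N(\hat\varphi_i-a'\hat\psi_i)^2+\frac1{2MN}\sum_{i=1}^N\hat\varepsilon_i^2(\hat\pi_i^{-2}-1).
\end{gather*}

\begin{theorem}\label{thm:var}
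Suppose that Assumptions \ref{a1}--\ref{a3} hold, $M/N\to0$, $\ell\to\infty$ and $\ell=o(\sqrt N)$. Then $\hat V-V_{1/M}\to0$ in probability.
\end{theorem}

If $V_0>0$, Wald intervals centered at $\hat\tau_N(\hat\theta_N)$ therefore have asymptotically exact coverage in the ranges of Corollary \ref{cor}. By passing to subsequences, one sees that $1/M$ need not converge for this.

\begin{remark}
We do not know whether Theorem \ref{thm:main} holds when $f$ is only continuous. Theorem \ref{thm:bias} and Lemma \ref{lem:joint} below do not use the derivative of $f$. Together they give the joint limit on which the discretization argument of \citet{HH24} rests. For such links, their theorem on the rounded MLE thus extends to the ranges of Corollary \ref{cor}.
\end{remark}

\section{The simulation designs of He and Han}

We report no new simulations. Instead we determine the exact range of $M$ for a class of models that contains both designs of \citet{HH24}.

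\begin{proposition}\label{prop:cube}
Suppose that Assumptions \ref{a1} and \ref{a2}(i) hold, that $X$ is uniform on $[-1/2,1/2]^k$ with $k\ge2$, that $F$ is logistic, and that no coordinate of $\theta^*$ is zero. Let $\E[Y(w)\mid X]=a_w+X'\eta_w$. Then Assumptions \ref{a2}--\ref{a4} hold with $\alpha=k$. If $M\to\infty$, $M/N\to0$ and $\theta_N\to\theta^*$, then
\[
b_N(\theta_N)=\Big(\frac MN\Big)^{1+1/k}\Big\{\Xi\sum_{j=1}^k\frac{\eta_{0j}+\eta_{1j}}{\theta^*_j}+o(1)\Big\},
\]
where $\Xi>0$ depends only on $k$ and $\theta^*$.
\end{proposition}

If the sum is nonzero, then among sequences $M=o(N)$ the limit \eqref{eq:clt} holds exactly when $M=o(N^{(k+2)/(2k+2)})$. So the dimension of $X$ limits $M$, although the matching is one-dimensional. The two designs of \citet{HH24} have $k=2$ and $\theta^*=(1,2)'$, and the sum equals $7$ in the first and $2$ in the second. In both, \eqref{eq:clt} holds if and only if $M=o(N^{2/3})$.

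\section{Main proofs}\label{sec:proofs}

Throughout, $M/N\to0$. Put
\[
T_N(\theta):=\sqrt N(\hat\tau_N(\theta)-\tau-b_N(\theta)),\qquad S_N(\theta):=\nabla L(\theta)=\sum_i\psi_\theta(Z_i).
\]
Let $\delta:=N^{-30}$, let $\phi_\delta$ be the density of $\delta$ times a standard normal vector in $\R^k$, and put
\[
\omega_N(\theta):=N^{k/2}\phi_\delta(S_N(\theta)).
\]
Weighting by $\omega_N(\theta)$ plays the role of conditioning on $\hat\theta_N=\theta$. We call an event \emph{negligible} if its probability is $O(e^{-\sqrt N/C})$. Since $\omega_N\le N^C$, negligible events can be ignored in the expectation of $\omega_N$ times a bounded variable.

For $A\subset(0,1)$, write $\ind_A:=\ind(p(X)\in A)$ and $I_A:=\E[\psi\psi'\ind_A]$. A set $J\subset(0,1)$ is \emph{informative} if it is a finite union of open intervals and $I_J$ is nonsingular.

\subsection{Proof of Theorem \ref{thm:main}}

The proof rests on a local limit theorem and a conditional central limit theorem.

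\begin{lemma}\label{lem:llt}
Let $J$ be informative, $\theta_N\to\theta^*$ and $n/N\to\P(p(X)\in J)$. Let $\Sigma_n$ be a sum of $n$ independent copies of $\psi_{\theta_N}(Z)$, drawn from $\P_{\theta_N}(\,\cdot\mid p(X;\theta_N)\in J)$. Then
\[
\sup_{s\in\R^k}\big|N^{k/2}\E[\phi_\delta(s+\Sigma_n)]-\phi(s/\sqrt N;I_J)\big|\to0 .
\]
\end{lemma}

\begin{proposition}\label{prop:cond}
In the setting of Theorem \ref{thm:main}, if $\theta_N\to\theta^*$ and $t\in\R$, then
\[
\E_{\theta_N}\big[\omega_N(\theta_N)e^{\ii tT_N(\theta_N)}\big]\to\phi(0;I)\,e^{-t^2V_\lambda/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under Assumption \ref{a2}, the parameter is identified, the log-likelihood of one observation is twice continuously differentiable with bounded derivatives, and $I$ is nonsingular. Hence $\hat h:=\sqrt N(\hat\theta_N-\theta^*)=O_\P(1)$ \citep[Theorems 2.5 and 3.3]{NM94}.

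Fix $R>1$; constants may depend on it. Put $\theta_h:=\theta^*+h/\sqrt N$ and $\cB:=\{\theta_h:\|h\|\le R\}$. Lemma \ref{lem:llt} with $J=(0,1)$ holds along every sequence $\theta_N\in\cB$. Therefore
\begin{equation}\label{eq:dens}
\sup_{\theta\in\cB}\,\sup_{s\in\R^k}\,N^{k/2}\,\E_\theta\Big[\phi_\delta\Big(s+\sum_{i\le n}\psi_\theta(Z_i)\Big)\Big]\le C,\qquad n\in\{N-3,N\}.
\end{equation}

\textbf{Step 1: a Kac--Rice formula.} Let $\Omega_N:=\{\|N^{-1}\nabla S_N(\theta^*)+I\|\le N^{-1/4}\}$. For $\theta\in\cB$ we have $\E_\theta[\nabla\psi_{\theta^*}]=-I+O(N^{-1/2})$. By Hoeffding's inequality, $\Omega_N^c$ is negligible under $\P_\theta$, uniformly in $\theta\in\cB$. Since $\nabla\psi_\theta$ is uniformly continuous in $\theta$, there are constants $\epsilon_N\to0$ such that
\begin{equation}\label{eq:hess}
\sup_{\theta\in\cB}\|N^{-1}\nabla S_N(\theta)+I\|\le\epsilon_N\quad\text{on }\Omega_N .
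\end{equation}
So on $\Omega_N$ the function $L$ is strongly concave on $\cB$, and $S_N$ is injective there.

Let $G$ be a jointly measurable function of $\theta$ and the data, with $|G|\le1$. By the change of variables formula,
\begin{equation}\label{eq:gamma}
\Gamma(G):=\ind(\Omega_N)\int_{\cB}G(\theta)\phi_\delta(S_N(\theta))|\det\nabla S_N(\theta)|\,d\theta
=\ind(\Omega_N)\int_{S_N(\cB)}G(S_N^{-1}(u))\phi_\delta(u)\,du .
\end{equation}
In particular, $|\Gamma(G)|\le1$. We claim that, uniformly in $G$,
\begin{equation}\label{eq:KR}
\E[\Gamma(G)]=\det I\int_{\|h\|\le R}e^{-h'Ih/2}\,\E_{\theta_h}\big[\omega_N(\theta_h)G(\theta_h)\big]\,dh+o(1).
\end{equation}
To see this, apply Fubini's theorem to the first integral in \eqref{eq:gamma} and substitute $\theta=\theta_h$. Where $\|S_N(\theta_h)\|>1$, we have $\phi_\delta(S_N(\theta_h))\le\delta^{-k}e^{-1/(2\delta^2)}$, so this part contributes $o(1)$. On $\Omega_N\cap\{\|S_N(\theta_h)\|\le1\}$, \eqref{eq:hess} and a Taylor expansion of $L$ at $\theta_h$ give
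\[
|\det\nabla S_N(\theta_h)|=N^k(\det I+o(1)),\qquad
\frac{d\P^{\otimes N}}{d\P_{\theta_h}^{\otimes N}}=e^{L(\theta^*)-L(\theta_h)}=e^{-h'Ih/2}+o(1).
\]
Both errors have nonrandom bounds that are uniform in $h$, so by \eqref{eq:dens} they contribute $o(1)$. The restriction to $\Omega_N\cap\{\|S_N(\theta_h)\|\le1\}$ can then be removed under $\P_{\theta_h}$, again at a cost of $o(1)$. This proves \eqref{eq:KR}.

\textbf{Step 2: near-ties are rare.} For two independent copies $X_1,X_2$ of $X$, let
\[
\varrho(\theta):=\P\big(|p(X_1;\theta)-p(X_2;\theta)|\le2\delta\big)^{1/2}.
\]
Then $\P(|p(X;\theta)-s|\le\delta)\le\varrho(\theta)$ for every $s$. The event in the definition implies $|(X_1-X_2)'\theta|\le C\delta$. If $\|X_1-X_2\|\ge\sqrt\delta$ and $\theta=\theta_h$, this confines $h$ to a slab of width $C\sqrt{N\delta}$. Also $\P(\|X_1-X_2\|<\sqrt\delta)\le C\sqrt\delta$, because $p(X)$ has a bounded density. Hence
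\[
\int_{\|h\|\le R}\varrho(\theta_h)^2\,dh\le C\sqrt{N\delta}.
\]
Call $\theta$ \emph{good} if $\varrho(\theta)\le N^{-6}$. The $h$ in this ball for which $\theta_h$ is not good have Lebesgue measure at most $CN^{12}\sqrt{N\delta}\to0$.

Let $\mathcal T(\theta)$ be the event that $\big||p_i-p_j|-|p_i-p_l|\big|\le\delta$ for some distinct $i,j,l$. For a given triple, $p_l$ must lie within $\delta$ of $p_j$ or of $2p_i-p_j$. This has probability at most $2\varrho(\theta)$. Sum over triples, and for the second bound below apply \eqref{eq:dens} to the other $N-3$ units. For good $\theta\in\cB$ we get
\[
\P_\theta(\mathcal T(\theta))\le2N^{-3},\qquad \E_\theta[\omega_N(\theta)\ind(\mathcal T(\theta))]\le CN^{-3}.
\]
Let $G_0(\theta)$ be the indicator that $\theta$ is not good or that $\mathcal T(\theta)$ occurs. By \eqref{eq:dens} and \eqref{eq:KR},
\begin{equation}\label{eq:G0}
\E[\Gamma(G_0)]\to0 .
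\end{equation}

Now let $\theta\in\cB$ be good and $\|\tilde\theta-\theta\|\le\delta N^{-1/4}$. Off $\mathcal T(\theta)$, the two parameters give the same matches, so $\hat\tau_N(\tilde\theta)=\hat\tau_N(\theta)$. Moreover, $|\hat\tau_N(\cdot)|\le2\max_i|Y_i|$, whose $L^2$ norm is at most $C\sqrt N$. The likelihood ratio of $\P_{\tilde\theta}^{\otimes N}$ to $\P_\theta^{\otimes N}$ is $1+O(N\delta)$. By the Cauchy--Schwarz inequality,
\[
|b_N(\tilde\theta)-b_N(\theta)|\le C\sqrt N\,(N^{-3/2}+N\delta)\le C/N .
\]
Consequently, for $\theta\in\cB$,
\begin{equation}\label{eq:stable}
G_0(\theta)=0\ \text{ and }\ \|\tilde\theta-\theta\|\le\delta N^{-1/4}\quad\Longrightarrow\quad|T_N(\tilde\theta)-T_N(\theta)|\le C/\sqrt N .
\end{equation}

\textbf{Step 3: conclusion.} Work on $\Omega_N\cap\{\|\hat h\|\le R-1\}$, where $S_N(\hat\theta_N)=0$. Let $\|u\|\le\delta\sqrt N$. By strong concavity, the maximizer of $L(\theta)-u'\theta$ over $\cB$ lies within $C\|u\|/N\le C\delta/\sqrt N$ of $\hat\theta_N$. It is therefore interior to $\cB$ and equals $S_N^{-1}(u)$. The remaining $u$ have $\phi_\delta$-mass at most $k/N$. With $G_1(\theta):=e^{\ii tT_N(\theta)}$, the second integral in \eqref{eq:gamma} and \eqref{eq:stable} give
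\[
|\Gamma(G_1)-G_1(\hat\theta_N)|\le2\Gamma(G_0)+o(1),
\]
where the $o(1)$ is nonrandom. By \eqref{eq:G0},
\[
\big|\E[G_1(\hat\theta_N)]-\E[\Gamma(G_1)]\big|\le2\P(\|\hat h\|>R-1)+o(1).
\]
On the other hand, $\det I\cdot\phi(0;I)e^{-h'Ih/2}=\phi(h;I^{-1})$. So \eqref{eq:KR}, Proposition \ref{prop:cond} and dominated convergence, which \eqref{eq:dens} justifies, yield
\[
\E[\Gamma(G_1)]\to e^{-t^2V_\lambda/2}\int_{\|h\|\le R}\phi(h;I^{-1})\,dh .
\]
Letting $R\to\infty$ shows that $\E[e^{\ii tT_N(\hat\theta_N)}]\to e^{-t^2V_\lambda/2}$ for every $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cond}]
All quantities are taken at $\theta=\theta_N$ and under $\P_{\theta_N}$. Define
\[
\kappa_i:=1+\frac{K_{M,\theta}(i)}M-\frac1{\pi_i},\qquad
B_i:=(2W_i-1)\Big\{\bar\mu_\theta(1-W_i,p_i)-\frac1M\sum_{j\in\mathcal J_{M,\theta}(i)}\bar\mu_\theta(1-W_i,p_j)\Big\},
\]
and $\xi_i:=\varphi_\theta(Z_i)+(2W_i-1)\kappa_i\varepsilon_i+B_i$. Substituting $Y_i=\bar\mu_\theta(W_i,p_i)+\varepsilon_i$ in the estimator gives
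\begin{equation}\label{eq:dec}
\hat\tau_N(\theta)-\tau=\frac1N\sum_i\xi_i,\qquad b_N(\theta)=\E_\theta[B_1].
\end{equation}
For a finite union of intervals $A$, put
\[
T_N[A]:=\frac1{\sqrt N}\sum_i\big\{\ind(p_i\in A)\xi_i-\E_\theta[\ind(p_1\in A)\xi_1]\big\},\qquad
\Delta_N[A]:=\frac1{\sqrt N}\sum_i\ind(p_i\in A)\psi_\theta(Z_i).
\]
Then $T_N(\theta)=T_N[A]+T_N[A^c]$, with complements taken in $(0,1)$. Let $\G$ be the centered Gaussian process on $L^2(\P)$ with $\Cov(\G a,\G b)=\Cov(a,b)$. We use the following unconditional limit.

\begin{lemma}\label{lem:joint}
Let $\theta_N\to\theta^*$ and $1/M\to\lambda$, and let $A,\tilde A$ be finite unions of intervals. Under $\P_{\theta_N}$,
\[
\big(T_N[A],\,\Delta_N[\tilde A]\big)\xrightarrow{d}\big(T[A],\,\G(\psi\ind_{\tilde A})\big),\qquad T[A]:=\G(\varphi\ind_A)+\zeta_A,
\]
where $\zeta_A\sim N\big(0,\tfrac\lambda2\E[\ind_A\varepsilon^2(\pi^{-2}-1)]\big)$ is independent of $\G$.
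\end{lemma}

Suppose first that $A$ is at distance $3\eta>0$ from an informative set $J$. Let $\mathcal G$ be generated by the indicators $\ind(p_i\in J)$ and by the $Z_i$ with $p_i\notin J$.

Cover the support of $X$ by finitely many balls of positive probability, on each of which $p(\cdot\,;\theta)$ oscillates by less than $\eta$ for all $\theta\in\cN$. Since $M=o(N)$, every ball contains at least $M$ units of each arm, outside a negligible event. Every match is then made at distance less than $\eta$, so $\xi_i$ can be computed from the units whose scores are within $2\eta$ of $p_i$. Thus $T_N[A]$ agrees with a $\mathcal G$-measurable variable outside a negligible event.

Given $\mathcal G$, the $n$ units with $p_i\in J$ are independent draws from $\P_{\theta_N}(\,\cdot\mid p(X;\theta_N)\in J)$. Outside a negligible event, $n/N$ is within $N^{-1/4}$ of $\P(p(X;\theta_N)\in J)$, which tends to $\P(p(X)\in J)$. On that event, Lemma \ref{lem:llt} gives
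\[
\E_{\theta_N}[\omega_N\mid\mathcal G]=\phi(\Delta_N[J^c];I_J)+o(1)
\]
with a nonrandom bound on the error. Together with Lemma \ref{lem:joint}, this yields
\[
\E_{\theta_N}\big[\omega_Ne^{\ii tT_N[A]}\big]\to\E\big[e^{\ii tT[A]}\,\phi(\G(\psi\ind_{J^c});I_J)\big].
\]
The vector $\G(\psi\ind_J)\sim N(0,I_J)$ is independent of $(T[A],\G(\psi\ind_{J^c}))$, because $\E[\psi\ind_J]=0$ and $J$ is disjoint from $A$ and $J^c$. By Fourier inversion, the last limit therefore equals
\[
(2\pi)^{-k}\int\E\big[e^{\ii tT[A]+\ii u'\G\psi}\big]\,du=\phi(0;I)\,e^{-t^2V[A]/2},
\]
where $V[A]:=\Var(T[A])-c_A'I^{-1}c_A$ and $c_A:=\E[\varphi\psi\ind_A]$.

Taking $t=0$ shows that $\E_{\theta_N}[\omega_N]\to\phi(0;I)$. Let $\tilde\P_N$ be the probability measure whose density with respect to $\P_{\theta_N}^{\otimes N}$ is proportional to $\omega_N$. We have shown that
\begin{equation}\label{eq:tilt}
T_N[A]\xrightarrow{d}N(0,V[A])\ \text{ under }\tilde\P_N
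\end{equation}
for every $A$ at positive distance from an informative set.

It remains to split $(0,1)$ into two such sets. Choose a basis $x^1,\dots,x^k$ of $\R^k$ in the support of $X$. Let $A_\epsilon$ be the open $\epsilon$-neighborhood of $\{p(x^1),\dots,p(x^k)\}$ in $(0,1)$. Each $A_\epsilon$ is informative, since $a'I_{A_\epsilon}a=0$ forces $a'x^j=0$ for all $j$. So \eqref{eq:tilt} applies to $A_\epsilon^c$, with $J=A_{\epsilon/2}$.

As $p(X)$ has no atoms, $\P(p(X)\in A_\epsilon)\to0$ when $\epsilon\to0$. The interior of $A_{2\epsilon}^c$ is thus informative for small $\epsilon$, and \eqref{eq:tilt} also applies to $A_\epsilon$. Finally, $V[A_\epsilon]\to0$ and $V[A_\epsilon^c]\to V_\lambda$ as $\epsilon\to0$. Since $T_N(\theta_N)=T_N[A_\epsilon^c]+T_N[A_\epsilon]$, letting $N\to\infty$ and then $\epsilon\to0$ gives $T_N(\theta_N)\to N(0,V_\lambda)$ in law under $\tilde\P_N$.
\end{proof}

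\subsection{Proof of Theorem \ref{thm:bias}}

Part (i) follows from \eqref{eq:dec} and the next lemma.

\begin{lemma}\label{lem:mom}
Uniformly in $\theta\in\cN$ and in Borel sets $A$:
\begin{enumerate}
\item $\E_\theta[(K_{M,\theta}(1)/M)^j\mid p_1,\dots,p_N,W_1,W_2]\le C_j$ for every $j\ge1$;
\item $\E_\theta|B_1|\le CM/N$ and $\Var_\theta\big(\sum_i\ind(p_i\in A)B_i\big)\le CM$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of parts (ii) and (iii)]
\textbf{Step 1: a formula for the bias.} Let $\theta\in\cN$, and suppose that $p=p(X;\theta)$ is supported on an interval inside which its density is positive. Fix an arm $w$, and write $m:=\bar\mu_\theta(w,\cdot)$ and
\[
G(s):=\P_\theta(p\le s,W=w),\quad q:=G(1),\quad Q:=G^{-1},\quad H(y):=\P_\theta(p\le Q(y),W=1-w).
\]
Then $\dot H(y)=\rho(Q(y))$ on $[0,q]$, where $\rho(s):=\pi(1-w,s)/\pi(w,s)$.

For $0<u<q$, the interval centered at a score $s$ that has $G$-mass $u$ meets the support in $[Q(z_s),Q(z_s+u)]$, for some $z_s\in[0,q-u]$. Define
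\[
\beta_w(u):=\E_\theta\Big[\ind(W=1-w)\Big\{\frac1u\int_{z_p}^{z_p+u}m(Q(y))\,dy-m(p)\Big\}\Big],
\]
and put $\beta_w(u):=0$ for $u\ge q$.

Condition on unit 1, with $W_1=1-w$. To each other unit $j$ of arm $w$, assign the $G$-mass of the interval centered at $p_1$ with radius $|p_j-p_1|$. To each remaining unit, assign an independent uniform variable on $(q,1)$. These $N-1$ variables are independent and uniform on $(0,1)$. Their $(M+1)$-th smallest value $U$ has the $\mathrm{Beta}(M+1,N-M-1)$ law. Given $U=u<q$, the matches of unit 1 are independent draws from $G$ restricted to the interval of mass $u$. Since $\P(U\ge q)\le e^{-N/C}$,
\begin{equation}\label{eq:beta}
b_N(\theta)=\E[\beta_1(U)-\beta_0(U)]+O(e^{-N/C}).
\end{equation}

Next, put
\[
\gamma(z):=G\Big(\frac{Q(z)+Q(z+u)}2\Big)\quad\text{for }0\le z<q-u,
\]
with $\gamma(z):=0$ for $z<0$ and $\gamma(z):=q$ for $z\ge q-u$. Up to null sets, $z_p\le z$ if and only if $G(p)\le\gamma(z)$. If $m=\ind_{[s,1]}$ and $y=G(s)$, the expression in braces in the definition of $\beta_w$ equals $\ind(p<s)-u^{-1}\int_{y-u}^y\ind(z_p\le z)\,dz$. Taking expectations and integrating over $s$, we get for every $m$ of bounded variation
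\begin{equation}\label{eq:D}
\beta_w(u)=\int D_u(G(s))\,dm(s),\qquad D_u(y):=H(y)-\frac1u\int_{y-u}^yH(\gamma(z))\,dz .
\end{equation}

\textbf{Step 2: the upper bound.} We have $|\gamma(z)-y|\le u$ for $z\in[y-u,y]$, so $|D_u|\le Cu$. Let $x:=\min(y,q-y)$. Put $\Lambda(x):=1/x$ if $\alpha>1$, and $\Lambda(x):=1$ if $\alpha=1$. As $\dot G=\pi(w,\cdot)g_\theta$, Assumption \ref{a4} implies that, at almost every $y$,
\[
x^{1/\alpha-1}/C\le\dot Q\le Cx^{1/\alpha-1},\qquad
|\ddot Q|/\dot Q=|\ddot G|/\dot G^2\le C\Lambda(x),\qquad
|\ddot H|\le C\dot Q\le C\Lambda(x).
\]
If $x\ge3u$, Taylor's formula gives $|\gamma(z)-z-u/2|\le Cu^2\Lambda(x)$ for $z\in[y-u,y]$. It also gives $|H(y)-u^{-1}\int_{y-u}^yH(z+u/2)\,dz|\le Cu^2\Lambda(x)$. Hence
\begin{equation}\label{eq:Dbound}
|D_u(y)|\le Cu\ \text{ for all }y,\qquad |D_u(y)|\le Cu^2\Lambda(x)\ \text{ if }x\ge3u .
\end{equation}
Since $m$ is Lipschitz, $|\beta_w(u)|\le C\int_0^q|D_u|\dot Q\,dy\le Cu^{1+1/\alpha}$. Now (ii) follows from \eqref{eq:beta} and $\E[U^2]\le C(M/N)^2$.

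\textbf{Step 3: the lower bounds.} Take $k=1$, $\theta^*=1$ and $\Theta=\cN=[0.9,1.1]$. Take a link with $F(t)=t$ on $[1/8,7/8]$, and let $X$ be supported on $[1/4,3/4]$. Let $Y(0)$ and $Y(1)-\mu(X)$ be standard normal and independent of $X$, for a nondecreasing $\mu$ chosen below. Then $p=\theta X$ and $\beta_0=0$. For $w=1$ we have $m(s)=\mu(s/\theta)$.

Here $\rho(s)=(1-s)/s$ is decreasing, so $H$ is concave, and $\dot H\ge1/C$. Put $\bar\gamma(y):=u^{-1}\int_{y-u}^y\gamma(z)\,dz$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
D_u(y)\ge(y-\bar\gamma(y))/C\qquad\text{whenever }\bar\gamma(y)\le y .
\end{equation}
On a stretch where the density of $X$ is nondecreasing, $Q$ is concave. If $[z,z+u]$ lies in such a stretch, then $\gamma(z)\le z+u/2$. Below, $u$ is less than a small constant.

For the first example, let $X$ have density $1$ on $[1/4,1/2]$ and $3$ on $(1/2,3/4]$, and let $\mu(x)=\ind(x\ge1/2)$. Then $\beta_1(u)=D_u(y_0)$ with $y_0=G(\theta/2)$. The slope of the concave function $Q$ drops by at least $1/C$ at $y_0$. So $\gamma(z)\le z+u/2-u/C$ on the middle third of $[y_0-u,y_0]$. By \eqref{eq:jensen}, $\beta_1(u)\ge u/C$.

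For the second example, let the density of $X$ be proportional to $\{(x-1/4)(3/4-x)\}^{\alpha-1}$, and let $\mu(x)=\min(x,3/8)$. Assumption \ref{a4} holds, and the density is nondecreasing up to $1/2$. Thus $\bar\gamma(y)\le y$ for $u\le y\le G(3\theta/8)$. For $y<u$, we have
\[
\bar\gamma(y)\le\frac1u\int_0^y(z+u/2)\,dz=y-\frac{y(u-y)}{2u}.
\]
So $D_u\ge0$ on $[0,G(3\theta/8)]$, and $D_u\ge u/C$ on $[u/3,2u/3]$. By \eqref{eq:D},
\[
\beta_1(u)\ge u\{Q(2u/3)-Q(u/3)\}/C\ge u^{1+1/\alpha}/C .
\]

In both examples, $U$ exceeds the small constant with probability at most $e^{-N/C}$. Part (iii) follows from \eqref{eq:beta}, Jensen's inequality and $\E[U]=(M+1)/N$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cube}}

\begin{proof}
Take $\cN$ so small that no coordinate of $\theta$ vanishes on it. The density of $X'\theta$ is a convolution of $k\ge2$ uniform densities, so it is Lipschitz and unimodal. At distance $x\le\min_j|\theta_j|$ from either end of its support, it equals $x^{k-1}/\{(k-1)!\prod_j|\theta_j|\}$. There the level sets of $X'\theta$ in the cube are simplices, and the conditional mean of the $j$-th coordinate of $X$ is affine in $X'\theta$ with slope $1/(k\theta_j)$. Elsewhere this conditional mean is a ratio of two Lipschitz convolutions, with denominator bounded below. This verifies Assumptions \ref{a2}--\ref{a4} with $\alpha=k$.

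Let $[s_0,1-s_0]$ be the support of $p(X)$. In the notation of the preceding proof, let $u\to0$ and $\theta\to\theta^*$. At distance $x\to0$ from the left endpoint, $\dot G\sim a\,\pi(w,s_0)\,kx^{k-1}$ for a constant $a>0$. Also
\[
\dot m\to\tilde a\,r_w,\qquad r_w:=\sum_j\eta_{wj}/\theta_j^*,
\]
for a constant $\tilde a>0$. By the symmetry of the cube and of the logistic link, the same constants $a,\tilde a$ appear at the right endpoint, with $\pi(w,1-s_0)$ in place of $\pi(w,s_0)$. It follows that
\[
\frac{\gamma(uz)}u\to\gamma_*(z):=\Big(\frac{z^{1/k}+(z+1)^{1/k}}2\Big)^k\quad(z\ge0),\qquad
\frac{D_u(uy)}u\to\rho(s_0)\Big\{y-\int_{(y-1)_+}^y\gamma_*(z)\,dz\Big\}.
\]
By convexity, $\gamma_*(z)\le z+1/2$. So the expression in braces is nonnegative, and it is positive for $0<y<1$. Let $C_*>0$ be its integral over $(0,\infty)$ with respect to $d(y^{1/k})$.

Substitute $s=Q(uy)$ in the part of \eqref{eq:D} where $G(s)\le q/2$. By \eqref{eq:Dbound}, the integrand divided by $u^{1+1/k}$ is dominated by $C\min(1,1/y)y^{1/k-1}$, which is integrable. This part therefore equals
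\[
u^{1+1/k}\big\{C_*\tilde a\,a^{-1/k}\,r_w\,\Upsilon(\pi(w,s_0))+o(1)\big\},\qquad \Upsilon(x):=(1-x)x^{-1-1/k}.
\]
By reflection, the other part has the same form, with $1-s_0$ in place of $s_0$ and the opposite sign. Hence
\[
\beta_1(u)-\beta_0(u)=u^{1+1/k}\{\Xi(r_0+r_1)+o(1)\},\qquad
\Xi:=C_*\tilde a\,a^{-1/k}\{\Upsilon(s_0)-\Upsilon(1-s_0)\}.
\]
Here $\Xi>0$, because $\Upsilon$ is strictly decreasing and $s_0<1/2$. Finally, $NU/M\to1$ in $L^2$ and $|\beta_w(u)|\le Cu^{1+1/k}$, so \eqref{eq:beta} gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}

\begin{proof}
Here $p_i=p(X_i)$ and $\|a\|_N^2:=N^{-1}\sum_ia_i^2$. We have $\max_i|\hat p_i-p_i|=O_\P(N^{-1/2})$ and $\max_i\|\hat\psi_i-\psi(Z_i)\|=o_\P(1)$. Theorems \ref{thm:main} and \ref{thm:bias}(i), applied along subsequences, show that $\hat\tau_N(\hat\theta_N)$ is consistent. Also $\sigma^2-c'I^{-1}c=\min_a\E[(\varphi-a'\psi)^2]$. By the law of large numbers, it thus suffices to show that $\|\hat m_w-\bar\mu(w,p)\|_N\to0$ in probability.

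Let $\Pi$ be the orthogonal projection onto the vectors that are constant on the bins of the $\hat p_i$. Put $e_j:=\ind(W_j=w)Y_j/\pi_j-\bar\mu(w,p_j)$, so that $\E[e_j\mid p_j]=0$ and $\E[e_j^2]<\infty$. Then $\hat m_w=\Pi\bar\mu(w,p)+\Pi e$, up to an error of norm $o_\P(1)$. Since $\Pi$ is a contraction, approximation in $L^2(\P)$ reduces the problem to the case where $\bar\mu(w,\cdot)$ is Lipschitz and $e_j$ is bounded with $\E[e_j\mid p_j]=0$.

In that case, $\|\Pi\bar\mu(w,p)-\bar\mu(w,p)\|_N=O_\P(1/\ell+N^{-1/2})$, and
\[
\|\Pi e\|_N^2\le\frac CN\sum_{\text{bins}}\Big|\sum_{j:\,\hat p_j\in\text{bin}}e_j\Big| .
\]
Replacing $\hat p_j$ by $p_j$ on the right moves only $O_\P(\ell\sqrt N)$ units, because $p(X)$ has a bounded density. After the replacement, the right side has expectation at most $C\sqrt{\ell/N}$. So $\|\Pi e\|_N^2=O_\P(\ell/\sqrt N)=o_\P(1)$.
\end{proof}

\section{Proofs of the lemmas in Section \ref{sec:proofs}}

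\begin{proof}[Proof of Lemma \ref{lem:llt}]
Let $\Psi_N$ be the characteristic function of one summand. The summands are bounded and centered, and their covariance tends to $I_J/\P(p(X)\in J)$. So there is an $\epsilon>0$ such that $|\Psi_N(u)|\le e^{-\|u\|^2/C}$ for $\|u\|\le\epsilon$. We claim that
\begin{equation}\label{eq:cramer}
\limsup_{N\to\infty}\,\sup_{\|u\|\ge\epsilon}|\Psi_N(u)|<1 .
\end{equation}
Given this, Fourier inversion yields
\[
N^{k/2}\E[\phi_\delta(s+\Sigma_n)]=(2\pi)^{-k}\int e^{\ii v's/\sqrt N}\,\Psi_N(v/\sqrt N)^n\,e^{-\delta^2\|v\|^2/(2N)}\,dv .
\]
The region $\|v\|>\epsilon\sqrt N$ contributes at most $C(\sqrt N/\delta)^ke^{-n/C}\to0$. On the rest, $\Psi_N(v/\sqrt N)^n\to e^{-v'I_Jv/2}$ with a Gaussian bound. Dominated convergence gives the lemma, uniformly in $s$.

Suppose that \eqref{eq:cramer} fails. Along a subsequence, $|\Psi_N(t_Nv_N)|\to1$ for some $t_N\ge\epsilon$ and unit vectors $v_N\to v$. Let
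\[
a_w(x;v,\theta):=(2w-1)\,v'x\,f(x'\theta)/\pi(w,F(x'\theta)),
\]
so that $v'\psi_\theta(Z)=a_W(X;v,\theta)$. As $I_J$ is nonsingular, the support of $X$ contains a point $x^0$ with $v'x^0\ne0$ and $p(x^0)\in J$. Near $x^0$, and at $(v,\theta^*)$, we have $a_1/a_0=1-1/F(x'\theta^*)$. This ratio has a nonzero derivative in the first coordinate of $x$. Hence $\partial_1a_w(x^0;v,\theta^*)\ne0$ for some $w$. By continuity, there is an open box $\mathcal X\ni x^0$ on which, for large $N$,
\[
1/C\le|\partial_1a_w(x;v_N,\theta_N)|\le C\qquad\text{and}\qquad p(x;\theta_N)\in J .
\]

Let $o_N$ be the argument of $\Psi_N(t_Nv_N)$, and let $0<\eta<1$. Let $\mathcal X_{N,\eta}$ be the set of $x\in\mathcal X$ for which $t_Na_w(x;v_N,\theta_N)-o_N$ is within $\eta$ of $2\pi\mathbb Z$. A line parallel to the first axis meets this set in at most $Ct_N+2$ intervals, each of length at most $C\eta/t_N$. Their total length is at most $C\eta$, since $t_N\ge\epsilon$.

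The law of $X$ is absolutely continuous with respect to the product of Lebesgue measure and the law of the other coordinates. So for a small fixed $\eta$ and all large $N$, we have $\P(X\in\mathcal X_{N,\eta})\le\P(X\in\mathcal X)/2$. Here $\P(X\in\mathcal X)>0$, and therefore
\[
1-|\Psi_N(t_Nv_N)|=\E_{\theta_N}\big[1-\cos(t_Nv_N'\psi_{\theta_N}-o_N)\mid p(X;\theta_N)\in J\big]\ge(1-\cos\eta)\P(X\in\mathcal X)/C .
\]
This contradiction proves \eqref{eq:cramer}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
Order the units by their scores; there are almost surely no ties among scores or distances. Let $\nu_l$ be the least $n$ with the following property: on each side of unit $l$, the next $n$ units either exhaust that side or include at least $M+1$ units of each arm.

Given the scores, the treatments are independent, and each arm has probability at least some constant $\underline\pi>0$. So, given the scores and the treatments of $l$ and of one other unit, $\nu_l>n$ has probability at most $4\P(\mathrm{Bin}(n-1,\underline\pi)\le M)$. Thus $\nu_l$ is conditionally stochastically dominated by a variable $\nu$ whose law depends only on $M$ and $\underline\pi$, and which satisfies $\E[\nu^j]\le C_jM^j$.

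If $l\in\mathcal J_{M,\theta}(i)$, fewer than $M$ units of the arm of $l$ lie between $i$ and $l$. So $i$ is within $\nu_l$ ranks of $l$, and $K_{M,\theta}(l)\le2\nu_l$. This proves (i).

For (ii), note that the $B_i$ are bounded, also after a unit is deleted. We may therefore assume that each arm has more than $M$ units, since this fails with probability at most $e^{-N/C}$. Let $O_l(n)$ be the sum over $w$ of the variation of $\bar\mu_\theta(w,\cdot)$ on the interval spanned by the units within $n$ ranks of $l$. Each gap between consecutive scores lies in at most $2n$ of these intervals. By Assumption \ref{a3},
\begin{equation}\label{eq:osc}
O_l(n)\le C,\qquad\sum_lO_l(n)\le Cn .
\end{equation}
The matches of $l$ lie within $\nu_l$ ranks of $l$, so $|B_l|\le O_l(\nu_l)$. Since $O_l$ is nondecreasing, domination and \eqref{eq:osc} give $\sum_l\E_\theta|B_l|\le C\E[\nu]\le CM$. The first bound in (ii) follows by exchangeability.

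Let $\Phi:=\sum_i\ind(p_i\in A)B_i$, and let $\Phi^{(l)}$ be the same sum computed without unit $l$. Deleting $l$ removes its own term. For each $i$ with $l\in\mathcal J_{M,\theta}(i)$, it also replaces $l$ by the $(M+1)$-th nearest neighbor of $i$. The $M+1$ nearest neighbors of $i$ are consecutive within their arm and include $l$, so the replacement is within $\nu_l$ ranks of $l$. Hence
\[
|\Phi-\Phi^{(l)}|\le(1+2\nu_l/M)\,O_l(\nu_l).
\]
The Efron--Stein inequality states that $\Var(\Phi)\le\sum_l\E[(\Phi-\Phi^{(l)})^2]$ whenever the inputs are independent and $\Phi^{(l)}$ does not depend on the $l$-th one \citep[Section 3.1]{BLM13}. With domination and \eqref{eq:osc}, it gives
\[
\Var_\theta(\Phi)\le C\,\E[(1+2\nu/M)^2\nu]+O(N^3e^{-N/C})\le CM .\qedhere
\]
\end{proof}

The proof of Lemma \ref{lem:joint} needs two more lemmas. In both, $\theta_N\to\theta^*$, and $g_N$ and $g$ are the densities of $p(X;\theta_N)$ and $p(X)$.

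\begin{lemma}\label{lem:cont}
We have $\|g_N-g\|_{L^1}\to0$, and $\bar\mu_{\theta_N}(w,p(X;\theta_N))\to\bar\mu(w,p(X))$ in $L^2(\P)$.
\end{lemma}

\begin{proof}
Given the other coordinates of $X$, the index $X'\theta$ is an affine function of the first. Translations and dilations act continuously on $L^1(\R)$. By dominated convergence, the law of $X'\theta_N$ converges in total variation. This gives the first claim.

By Helly's theorem, every subsequence has a further subsequence along which $\bar\mu_{\theta_N}(w,\cdot)$ converges pointwise and boundedly to a function $m$ of bounded variation. By the first claim, $\bar\mu_{\theta_N}(w,p(X;\theta_N))-m(p(X;\theta_N))\to0$ in $L^2$. Also $m(p(X;\theta_N))\to m(p(X))$ almost surely, as $m$ has only countably many discontinuities. For bounded continuous $a$, pass to the limit in
\[
\E\big[\{Y(w)-\bar\mu_{\theta_N}(w,p(X;\theta_N))\}\,a(p(X;\theta_N))\big]=0 .
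\]
This identifies $m(p(X))$ as $\E[Y(w)\mid p(X)]$, and the second claim follows.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $1/M\to\lambda$. Let $\eta_i$ denote either $\kappa_i$ or $\kappa_i^2-\lambda(\pi_i^{-2}-1)/2$. If the variables $a_N(W_1,p_1)$ are uniformly integrable under $\P_{\theta_N}$, then $N^{-1}\sum_i\eta_i\,a_N(W_i,p_i)\to0$ in $L^1(\P_{\theta_N})$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mom}(i), the $\eta_i$ have bounded conditional moments of all orders. By truncation we may take $a_N$ uniformly bounded. The second moment of the average is then at most
\[
C/N+C\,\E_{\theta_N}\big|\E_{\theta_N}[\eta_1\eta_2\mid W_1,p_1,W_2,p_2]\big| .
\]
It is enough to show that every subsequence has a further subsequence along which this tends to zero.

For each $R>0$, Lemma \ref{lem:cont} and the continuity of translations in $L^1$ give
\[
\int\!\!\int_{-R}^R|g_N(s+xM/N)-g(s)|\,dx\,ds\to0 .
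\]
Along a further subsequence, for almost every $s$, the inner integral tends to zero for all $R$. Fix two such points $s_1\ne s_2$ at which $g>0$. Condition on $p_1=s_1$, $p_2=s_2$ and on $W_1=w_1$, $W_2=w_2$.

Rescale the scores near $s_1$ by $x=(p-s_1)N/M$. The other units of arm $w$ then have intensity $M\{\pi(w,s_1)g(s_1)+o(1)\}$, in the sense of $L^1$ on bounded sets. Let $x^-<0<x^+$ be the positions of the $M$-th units of arm $w_1$ on the two sides of unit 1. A unit of the other arm is matched to unit 1 exactly when it lies in $(x^-/2,x^+/2)$; this is the catchment interval of \citet{AI06,AI16}. Put $r:=1/\pi(w_1,s_1)-1$, the ratio of the two limiting intensities. The same description applies at $s_2$.

If $\lambda=0$, Chebyshev's inequality shows that the counts in fixed intervals, divided by $M$, converge in probability. Then $x^\pm\to\pm1/\{\pi(w_1,s_1)g(s_1)\}$ and $K_{M,\theta_N}(1)/M\to r$. Thus $\kappa_1\to0$ in probability, and likewise $\kappa_2\to0$.

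If $\lambda>0$, then $M$ is eventually constant. On bounded windows, the four rescaled point processes, one for each arm at each of $s_1$ and $s_2$, converge in total variation to independent homogeneous Poisson processes. So $K_{M,\theta_N}(1)$ and $K_{M,\theta_N}(2)$ are asymptotically independent. The limit of the first is Poisson with random mean $r/2$ times a $\mathrm{Gamma}(2M,1)$ variable. This limit has mean $rM$ and variance $M(r+r^2/2)$. The limit of $\kappa_1$ therefore has mean zero and variance $(r+r^2/2)/M=\lambda(\pi_1^{-2}-1)/2$, and similarly for $\kappa_2$.

In both cases, the moment bounds give $\E_{\theta_N}[\eta_1\eta_2\mid W_1,p_1,W_2,p_2]\to0$ at the chosen values. These conditional expectations are uniformly bounded, and the law of $(W_1,p_1,W_2,p_2)$ converges in total variation. Bounded convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:joint}]
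All expectations are under $\P_{\theta_N}$ until the last paragraph. Fix $t\in\R$ and $u\in\R^k$, and put
\begin{gather*}
\chi_i:=t\big\{\ind(p_i\in A)\varphi_{\theta_N}(Z_i)-\E[\ind(p_1\in A)\varphi_{\theta_N}(Z_1)]\big\}+\ind(p_i\in\tilde A)\,u'\psi_{\theta_N}(Z_i),\\
\bar\chi_i:=\E[\chi_i\mid W_i,p_i],\qquad\tilde\varepsilon_i:=t\,\ind(p_i\in A)(2W_i-1)\varepsilon_i .
\end{gather*}
By Lemma \ref{lem:mom}(ii), the $B_i$ contribute to $T_N[A]$ a centered term with variance $O(M/N)$. Hence
\[
tT_N[A]+u'\Delta_N[\tilde A]=\frac1{\sqrt N}\sum_i\bar\chi_i+\frac1{\sqrt N}\sum_i(\chi_i-\bar\chi_i+\kappa_i\tilde\varepsilon_i)+o_{\P_{\theta_N}}(1).
\]
The variables $\chi_1^2$ and $\tilde\varepsilon_1^2$ are bounded by $C(1+Y_1(0)^2+Y_1(1)^2)$, whose law does not depend on $N$. So they are uniformly integrable, and so are their conditional expectations.

Let $\mathcal H$ be generated by all the $(W_i,p_i)$. The $\kappa_i$ and the first sum are $\mathcal H$-measurable. Given $\mathcal H$, the terms of the second sum are independent and centered. Expand their conditional variances, and apply Lemma \ref{lem:weights} to the terms that contain $\kappa_i$ and the weak law of large numbers to the rest. The average conditional variance is then
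\[
\E[(\chi_1-\bar\chi_1)^2]+\frac\lambda2\,\E[\tilde\varepsilon_1^2(\pi_1^{-2}-1)]+o_{\P_{\theta_N}}(1).
\]
Given $(W_1,p_1)$, the variables $\kappa_1$ and $\tilde\varepsilon_1$ are independent, and $\kappa_1$ has a bounded fourth moment. Thus, for $x>0$,
\[
\E\big[\kappa_1^2\tilde\varepsilon_1^2\,\ind(|\kappa_1\tilde\varepsilon_1|>x^2)\big]\le C/x^2+C\,\E\big[\tilde\varepsilon_1^2\,\ind(|\tilde\varepsilon_1|>x)\big].
\]
So the squared terms are uniformly integrable, and the conditional Lindeberg condition holds in probability.

Apply the Lindeberg--Feller theorem to the second sum given $\mathcal H$, and then to the first sum, whose terms are independent and identically distributed. Since $\E[\bar\chi_1^2]+\E[(\chi_1-\bar\chi_1)^2]=\E[\chi_1^2]$, we obtain
\[
\E\big[e^{\ii tT_N[A]+\ii u'\Delta_N[\tilde A]}\big]=\exp\Big\{-\frac12\E[\chi_1^2]-\frac\lambda4\E[\tilde\varepsilon_1^2(\pi_1^{-2}-1)]\Big\}+o(1).
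\]

By Lemma \ref{lem:cont}, and because $p(X)$ has no atoms, the two expectations in the exponent converge to $\Var(t\varphi\ind_A+u'\psi\ind_{\tilde A})$ and $t^2\E[\ind_A\varepsilon^2(\pi^{-2}-1)]$, both computed under $\P$. This gives the characteristic function of the stated limit.
\end{proof}

\end{document}
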